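\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\parskip=\smallskipamount

\title{A Criterion for the Geometric Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilman, Gurevich and Miasnikov proved a first-order zero-one law for random
substructures of large balls in an infinite connected structure $X$, provided
that $X$ has bounded degree and that each finite substructure recurs. We show
that for every infinite connected locally finite $X$ the first-order law is
equivalent to the monadic second-order law. If the Gaifman graph of $X$ omits
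some complete bipartite subgraph, we determine exactly when these laws hold.
The condition is the divergence of certain weighted counts of finite
substructures, and it does not depend on the probability with which elements
are retained. For instance, a tree with nondecreasing branching numbers
$d_n\ge2$ obeys the laws if and only if $\liminf d_n/(n\log n)=0$. The
criterion fails when arbitrary bipartite graphs are allowed. In the original
bounded degree setting we also obtain a convergence law for monadic logic
with modular counting, and show that there is never one for fixed-point logic.
\end{abstract}

\maketitle

\section{Introduction}

All structures in this article have a finite vocabulary of relation symbols of
positive arity. Substructures are induced, and we identify them with their
sets of elements. A \emph{copy} of $F$ in $X$ is a substructure of $X$
isomorphic to $F$. The word \emph{monadic} abbreviates monadic second-order.

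The classical zero-one law \cite{F,GKLT} says that the proportion of
structures on $\{1,\ldots,n\}$ satisfying a given first-order sentence tends
to $0$ or to $1$. It is false for monadic sentences \cite{KS}. Gilman,
Gurevich and Miasnikov \cite{GGM} found a geometric counterpart, in which one
samples the substructures of a large ball in a fixed infinite structure. Their
theorem gives a sufficient condition, for first-order sentences and for
structures of bounded degree. Theorem~\ref{th:main} below gives necessary and
sufficient conditions, for monadic sentences and with no bound on the degree.
Its statement requires some terminology.

A \emph{link} of a structure $X$ is the set of entries of a tuple belonging to
one of the relations of $X$. Two distinct elements are adjacent in the
\emph{Gaifman graph} $[X]$ if some link contains both. Degree, distance, local
finiteness and components of a structure refer to its own Gaifman graph, and
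connected structures are nonempty. For $Y\subseteq X$ we write $B_n(Y)$ for
the set of elements within distance $n$ of $Y$ in $[X]$, and call
$\partial Y=B_1(Y)-Y$ the \emph{boundary} of $Y$. A ball $B_n(x)$ is a
connected structure, since it contains every link which meets $B_{n-1}(x)$.

Let $0<p<1$ and $q=1-p$. The random substructure $B[p]$ of a structure $B$ is
formed by retaining each element independently with probability $p$ and
deleting the others.

\begin{definition}
Let $X$ be infinite, connected and locally finite. A sentence is \emph{almost
surely true at $p$} if, for each $x\in X$, the probability that it holds in
$B_n(x)[p]$ tends to $1$ with $n$. We say that $X$ \emph{obeys the first-order
(monadic) law at $p$} if for each first-order (monadic) sentence $\phi$, one
of $\phi$ and $\neg\phi$ is almost surely true at $p$.
\end{definition}

Following \cite{GGM}, say that $X$ has the \emph{duplicate substructure
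property} if each finite $F\subseteq X$ has a copy in $X-B_1(F)$. The main
theorem of \cite{GGM} is that this property and bounded degree together imply
the first-order law at $p=1/2$. When degrees are unbounded, copies have to be
weighted by the cost of detaching them from the rest of the structure.

\begin{definition}\label{de:abundant}
Let $F\subseteq B$ be finite. A link \emph{leaves} $F$ if it meets $F$ and is
not contained in $F$. A \emph{cut} for $F$ in $B$ is a subset of $B-F$ meeting
every link of $B$ which leaves $F$. Let $\kappa_B(F)$ be the least size of a
cut, and for $0<\theta<1$ put
\[
W_\theta(F,B)=\sum_{F'\subseteq B,\ F'\cong F}\theta^{\kappa_B(F')}.
\]
A locally finite structure $X$ has the \emph{abundant substructure property}
if $W_{1/2}(F,B_n(x))\to\infty$ for each $x\in X$ and each finite connected
$F\subseteq X$.
\end{definition}

For $B\subseteq X$ we always have $\kappa_B(F)\le\abs{B\cap\partial F}$.
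Equality holds if all relations are at most binary. In a graph, then,
$\kappa_B(F)$ is just the number of neighbors of $F$ in $B-F$.

\begin{definition}\label{de:thin}
Distinct finite connected substructures are \emph{unrelated} if they are the
components of their union. In particular this applies to single elements. The
structure $X$ is \emph{thin} if there is a $t$ such that no $t$ unrelated
elements have $t$ common neighbors in $[X]$.
\end{definition}

If $[X]$ has no subgraph $K_{t,t}$ for some $t$, then $X$ is thin. This covers
structures of bounded degree, and those whose Gaifman graphs are trees, are
planar, exclude a finite minor, or have bounded degeneracy. Line graphs and
unit disk graphs are also thin, although they may contain arbitrarily large
cliques.

\begin{theorem}\label{th:main}
Let $X$ be an infinite connected locally finite structure, and let $0<p<1$.
The following are equivalent.
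\begin{enumerate}
\item\label{it:fo} $X$ obeys the first-order law at $p$.
\item\label{it:mso} $X$ obeys the monadic law at $p$.
\item\label{it:comp} For each $x\in X$ and each finite connected
$F\subseteq X$, the number of components of $B_n(x)[p]$ isomorphic to $F$
tends to infinity in probability.
\end{enumerate}
If $X$ is thin, they are also equivalent to the following condition, which
does not involve $p$.
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{it:ab} $X$ has the abundant substructure property.
\end{enumerate}
\end{theorem}

If degrees are at most $\Delta$, then $\kappa_B(F)\le\Delta\abs F$, so
(\ref{it:ab}) says only that each finite connected substructure has infinitely
many copies. By Lemma~\ref{le:duplicate} this is the duplicate substructure
property. Thus the theorem of \cite{GGM} acquires both a stronger conclusion
and a converse.

\begin{corollary}\label{co:bounded}
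Let $X$ be infinite, connected and of bounded degree. If $X$ has the duplicate
substructure property, it obeys the monadic law at every $p$. Otherwise it
obeys the first-order law at no $p$.
\end{corollary}

Besides \cite{GGM}, the closest earlier results are the first-order laws of
Coupier, Desolneux and Ycart for random images \cite{CDY} and of Mirabi and
Shelah for percolated tori \cite{MS}. Both concern structures of bounded
degree. The method of proving monadic laws by counting components is due to
Compton \cite{C}. It is used for minor-closed classes in \cite{HMNT} and for
pruned sparse random graphs in \cite{MS}. We recall it in
Section~\ref{se:equivalence}, and it quickly yields the equivalence of
(\ref{it:fo})--(\ref{it:comp}) in Section~\ref{se:theory}.

Most of the work lies in Section~\ref{se:thin}, which treats (\ref{it:ab}).
The difficulty is that a large expected number of components isomorphic to $F$
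does not make even one of them likely, since all the copies of $F$ may share
their neighbors. We overcome this by applying (\ref{it:ab}) to a suitable
larger substructure. The last two sections mark the limits of the theorem. In
Section~\ref{se:critical} we show that without thinness (\ref{it:ab}) is
insufficient and the law may depend on $p$. In Section~\ref{se:logics} we
consider modular counting and fixed points.

Here are some structures of unbounded degree which, with probability $1$, obey
the monadic law at every $p$.
\begin{enumerate}
\item[(a)] A supercritical Galton--Watson tree with unbounded offspring
distribution, conditioned to be infinite.
\item[(b)] The Delaunay triangulation of a homogeneous Poisson process in the
plane.
\item[(c)] The infinite component of the unit disk graph on a supercritical
homogeneous Poisson process in the plane.
\end{enumerate}
All three are thin. By the branching property or by stationarity, each finite
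connected substructure has infinitely many copies with boundaries of bounded
size, and (\ref{it:ab}) follows.

The full $k$-ary tree is one of the examples in \cite{GGM}. Our last example
lets the branching grow. It shows that the duplicate substructure property
does not suffice for locally finite structures, and it locates the exact
growth rate at which the law breaks down.

\begin{theorem}\label{th:trees}
Let $2\le d_0\le d_1\le\cdots$, and let $X$ be the tree, regarded as a graph,
in which each vertex of depth $n$ has $d_n$ children. Then $X$ has the
duplicate substructure property. For any $p$, it obeys the first-order or the
monadic law at $p$ if and only if
\[
\liminf_{n\to\infty}\frac{d_n}{n\log n}=0.
\]
\end{theorem}

\begin{proof}
Since $d_n$ is nondecreasing, $X$ embeds in the subtree below any vertex, with
the root going to that vertex. This gives the first assertion. As $X$ is thin,
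it remains to test condition (\ref{it:ab}). There are
$L_n=d_0\cdots d_{n-1}\ge2^n$ vertices of depth $n$.

Suppose that the lower limit is $0$. Then $(\log L_n)/d_n$ is unbounded.
Otherwise $d_n\ge c\log L_n\ge cn\log2$ for some $c>0$, which gives
$\log L_n\ge(1-o(1))n\log n$ and hence $d_n\ge(c-o(1))n\log n$. Let $F$ be
connected, with $k$ vertices, all of depth at most $j$. Below each vertex of
depth $n-j$ there is a copy of $F$ whose boundary has size at most $k(d_n+1)$.
These copies contribute at least $L_nd_n^{-j}2^{-k(d_n+1)}$ to $W_{1/2}(F,B)$
for every ball $B$ containing them. That quantity is unbounded in $n$, so
(\ref{it:ab}) holds.

Suppose that the lower limit is positive. Since $y/\log y$ increases for
$y\ge3$, there is a constant $C$ with $j\log d_{j+1}\le Cd_{j+1}$ for all $j$.
Choose an integer $a\ge2$ with $a\log2>C+1$. Let $F$ consist of $a+1$ paths of
length two, the legs, joined at a common endpoint, the center. As
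$d_n\to\infty$, $F$ embeds in $X$. Let $B$ be a ball around the root, fix $j$,
and write $d=d_{j+1}$. At most $L_j(d+1)^{2a+2}\le e^{Cd}(d+1)^{2a+2}$ copies
of $F$ in $B$ have their center at depth $j$. In each of them at least $a$
legs descend from the center. The middle vertex of such a leg has all its $d$
children in $B$, and only one of them is in the copy. Therefore
\[
W_{1/2}(F,B)\le\sum_{j\ge0}e^{Cd_{j+1}}(d_{j+1}+1)^{2a+2}\,2^{-a(d_{j+1}-1)}.
\]
The terms are $O(e^{-d_{j+1}})$, so the series converges and (\ref{it:ab})
fails.
\end{proof}

\section{A Sufficient Condition for Monadic Equivalence}\label{se:equivalence}

The only fact about monadic logic which we need is the following. It is well
known (see \cite{C}), and we include the short proof.

\begin{lemma}\label{le:types}
For each monadic sentence $\phi$ there are an integer $e\ge1$ and a partition
of the finite structures into finitely many isomorphism-closed classes, called
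types, with the following property. The truth of $\phi$ in a finite disjoint
union of finite structures depends only on the numbers $\min(e,n_\tau)$, where
$n_\tau$ is the number of summands of type $\tau$.
\end{lemma}

\begin{proof}
Eliminate individual variables in the usual way. The atomic formulas then say
that $U\subseteq V$, that $\abs U=1$, or that a relation meets
$U_1\times\cdots\times U_l$. We prove the statement for all formulas by
induction, treating free variables as unary predicates. For atomic formulas it
holds with $e=2$. For Boolean combinations take the common refinement of the
partitions and the largest of the thresholds.

Suppose that $\psi$ has $j$ types and threshold $e$. For $\exists V\psi$, let
the new type of a structure be the set of old types of its expansions by a set
$V$, and take the threshold $je$. Consider two unions whose counts agree up to
$je$, and an expansion of the first. We expand the second, one new type at a
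time. If the two unions have equally many summands of this type, copy the old
types along a bijection. Otherwise both have at least $je$ such summands. In
the first union some old type $\tau$ then occurs at least $e$ times among
them. In the second, reproduce each old type with its multiplicity truncated
at $e$. This uses at most $je$ summands, and we give the rest type $\tau$. The
counts of old types now agree up to $e$, so the two expansions agree on $\psi$.
\end{proof}

\section{The Almost Sure Monadic Theory}\label{se:theory}

For the rest of the article $X$ is infinite, connected and locally finite, and
$\C(X)$ is the class of finite structures which embed in $X$.

\begin{lemma}\label{le:duplicate}
$X$ has the duplicate substructure property if and only if each finite
connected substructure has infinitely many copies. In that case $\C(X)$ is
closed under disjoint union, and each member of $\C(X)$ has a copy outside any
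given finite subset of $X$.
\end{lemma}

\begin{proof}
Starting from $F$ and applying the duplicate substructure property $j$ times,
we obtain a substructure containing $2^j$ copies of $F$.

Conversely, suppose that each finite connected $F\subseteq X$ has infinitely
many copies. By local finiteness only finitely many of them meet a given
finite set. Let $S\subseteq X$ be finite, and let $H$ be a finite structure
whose components lie in $\C(X)$. Embed the components one after another, each
outside $S\cup B_1(Y)$, where $Y$ is the union of the preceding images. The
result is a copy of $H$ outside $S$. All the remaining assertions follow.
\end{proof}

We now prove the first part of Theorem~\ref{th:main}. Clearly (\ref{it:mso})
implies (\ref{it:fo}).

Assume (\ref{it:fo}), and let $F\subseteq X$ be finite and connected. Suppose
that the union $U$ of all copies of $F$ is finite. Then for large $n$ the
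probability that $B_n(x)[p]$ contains a copy of $F$ lies between $p^{\abs F}$
and $1-q^{\abs U}$, contrary to (\ref{it:fo}). Hence Lemma~\ref{le:duplicate}
applies, and for each $m$ there is an $H\subseteq X$ which is the disjoint
union of $m$ copies of $F$. A first-order sentence says that at least $m$
components are isomorphic to $F$. Once $H\subseteq B_n(x)$, its probability is
at least $p^{\abs H}q^{\abs{\partial H}}$. Its negation is therefore not
almost surely true, so by (\ref{it:fo}) the sentence itself is. This proves
(\ref{it:comp}).

Assume (\ref{it:comp}), and apply Lemma~\ref{le:types} to a monadic sentence
$\phi$. Call a type \emph{realized} if it contains a connected member of
$\C(X)$. Every component of $B_n(x)[p]$ has a realized type. With probability
tending to $1$, there are at least $e$ components of each of the finitely many
realized types. On this event $\phi$ has a fixed truth value, which depends
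only on $\phi$ and $\C(X)$. This proves (\ref{it:mso}). It also shows that,
whenever the law holds, the almost sure monadic theory is determined by
$\C(X)$ alone.

\section{Thin Structures}\label{se:thin}

In this section we prove the second part of Theorem~\ref{th:main}. We shall
repeatedly use the fact that if a connected $F\subseteq B$ is retained and a
cut for $F$ in $B$ is deleted, then $F$ is a component of $B[p]$. The first
two lemmas hold in every finite structure $B$.

\begin{lemma}\label{le:upper}
Let $\ell\ge1$ bound the arities of the relations, and put
$\theta=(1-p^\ell)^{1/\ell}$. For connected $F$, the expected number of
components of $B[p]$ isomorphic to $F$ is at most $W_\theta(F,B)$.
\end{lemma}

\begin{proof}
Let $F'$ be a copy of $F$. Among the sets $Z-F'$, where $Z$ is a link of $B$
leaving $F'$, choose a maximal pairwise disjoint family, say with $j$ members.
Its union is a cut, so $\kappa_B(F')\le j\ell$. If $F'$ is a component of
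$B[p]$, then none of the $j$ sets is wholly retained. The probability of this
is at most $(1-p^\ell)^j\le\theta^{\kappa_B(F')}$.
\end{proof}

\begin{lemma}\label{le:select}
Let $F_1,\ldots,F_N$ be distinct connected $k$-element substructures of $B$,
with cuts $C_1,\ldots,C_N$ of size at most $D$.
\begin{enumerate}
\item\label{it:select1} There is a set $I$ of at least $N/(3(D+1)^k)$ indices
such that the $F_i$, $i\in I$, are unrelated, and $C_i\cap F_j=\emptyset$ for
all $i,j\in I$.
\item\label{it:select2} No element lies in more than $3(D+1)^k$ of the $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Retain the elements of $B$ independently with probability $1/(D+1)$. Let $I$
be the set of $i$ such that $F_i$ is retained and $C_i$ is deleted. These
$F_i$ are components of the retained structure, so they are unrelated, and
they avoid all the deleted cuts. As $(1-1/(D+1))^D\ge1/3$, the expected size
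of $I$ is at least $N/(3(D+1)^k)$. This proves (\ref{it:select1}). For
(\ref{it:select2}), apply (\ref{it:select1}) to the $F_i$ containing the given
element, and note that then $\abs I\le1$.
\end{proof}

The next lemma is the only place where thinness is used directly. It encloses
many copies of $F$ in a structure $G$ in such a way that, wherever $G$ occurs
in $X$, an outside element can be adjacent to only a few of them.

\begin{lemma}\label{le:shield}
Let $X$ be thin and have the duplicate substructure property. For each finite
connected $F\subseteq X$ there are integers $r,s\ge1$ with the following
properties.
\begin{enumerate}
\item\label{it:shield1} In any family of unrelated copies of $F$, at most $s$
members have a given $r$-element set in their boundaries.
\item\label{it:shield2} For every $a$ there is a finite connected
$G\subseteq X$, containing unrelated copies $F_1,\ldots,F_a$ of $F$, such that
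for every embedding $\alpha:G\to X$, each element of $X-\alpha(G)$ lies in at
most $s$ of the sets $\partial\alpha(F_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an integer $r\ge0$ \emph{attained} if for every $a$ there are $a$
unrelated copies of $F$ whose boundaries have at least $r$ elements in common.
By Lemma~\ref{le:duplicate}, $0$ is attained.

Let $k=\abs F$, and let $t$ be as in Definition~\ref{de:thin}. We claim that
$kt$ is not attained. Suppose that a set $T$ of size $kt$ lies in the
boundaries of $a$ unrelated copies. Each copy has an element adjacent to all
members of some $t$-element subset of $T$. If $a>(t-1)\binom{kt}{t}$, then $t$
copies yield the same subset. We obtain $t$ unrelated elements with $t$ common
neighbors, which is impossible.

Let $r$ be the least integer which is not attained. Then $r\ge1$, and
(\ref{it:shield1}) holds for some $s\ge1$. Given $a$, choose unrelated copies
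$F_1,\ldots,F_a$ and a set $T$ of size $r-1$ lying in all their boundaries.
Let $G$ be a ball containing every $B_1(F_i)$, and let $\alpha:G\to X$ be an
embedding. The $\alpha(F_i)$ are unrelated. Also
$\alpha(T)\subseteq\partial\alpha(F_i)$ for each $i$, because every link
meeting $F_i$ lies in $G$. For $u\notin\alpha(G)$, apply (\ref{it:shield1}) to
the $r$-element set $\alpha(T)\cup\{u\}$. This gives (\ref{it:shield2}).
\end{proof}

It is essential that $s$ does not depend on $a$. A cut for a copy of $G$ is
then shared out among the $a$ copies of $F$ inside it, and one of these
receives only a small part. This turns any exponential lower bound on the
number of copies of $G$ into an arbitrarily large exponential lower bound for
$F$.

\begin{lemma}\label{le:amplify}
Let $X$ be thin, fix $x\in X$, and write $B_n=B_n(x)$. Suppose that for some
$\theta\in(0,1)$ we have $W_\theta(G,B_n)\to\infty$ for all finite connected
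$G\subseteq X$. Let $F\subseteq X$ be finite and connected, and let $c\ge2$ be
an integer. Then the following holds for all sufficiently large $n$.

For every $S\subseteq X$ with $\abs S\le c$ there is an integer $D\ge1$ such
that more than $c^D$ copies $F'$ of $F$ in $B_n$ have a cut in $B_n$ which is
contained in $\partial F'-S$ and has size at most $D$.
\end{lemma}

\begin{proof}
Every finite connected substructure has infinitely many copies, so
Lemmas~\ref{le:duplicate} and~\ref{le:shield} apply. Let $s$ be as in the
latter, and put $\lambda=\theta^{-1/2}$. Choose $a\ge2cs$ with
$c^{2s/a}<\lambda$. Take $G$ and $F_1,\ldots,F_a$ from
Lemma~\ref{le:shield}(\ref{it:shield2}), and let $g=\abs G$. By the choice of
$a$ there is a constant $A$ such that
\begin{equation}\label{eq:A}
\frac{A\lambda^J}{3(J+1)^g}-c>c^{\,g+2sJ/a}\qquad\text{for all }J\ge0.
\end{equation}
For large $n$ we have $W_\theta(G,B_n)>A\sum_{J\ge0}\theta^{J/2}$. Hence, for
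some $J\ge0$, at least $A\lambda^J$ copies $G'$ of $G$ in $B_n$ satisfy
$\kappa_{B_n}(G')=J$. Put $P=3(J+1)^g$ and $D=g+\lfloor2sJ/a\rfloor$.

Let $S$ be given. By Lemma~\ref{le:select}(\ref{it:select2}) at most $cP$ of
these copies meet $S$, and we discard them. Let $G'$ be one of the others, let
$C$ be a cut for it of size $J$, and let $F_1',\ldots,F_a'$ be the images of
$F_1,\ldots,F_a$ under an isomorphism $G\to G'$. Both $S$ and $C$ lie outside
$G'$. Therefore $S$ meets at most $cs\le a/2$ of the sets $\partial F_i'$, and
\[
\sum_{i=1}^a\abs{C\cap\partial F_i'}\le sJ.
\]
So we may choose $i$ with $S\cap\partial F_i'=\emptyset$ and
$\abs{C\cap\partial F_i'}\le2sJ/a$.

A link of $B_n$ which leaves $F_i'$ either lies in $G'$, and then it meets
$G'\cap\partial F_i'$, or leaves $G'$, and then it meets $C\cap\partial F_i'$.
Thus $(G'\cup C)\cap\partial F_i'$ is a cut for $F_i'$ in $B_n$. It has size
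at most $D$ and avoids $S$.

By Lemma~\ref{le:select}(\ref{it:select2}) again, any one copy of $F$ is
chosen for at most $P$ of the $G'$. We have therefore found at least
$(A\lambda^J-cP)/P$ distinct copies of $F$, and by \eqref{eq:A} this number
exceeds $c^D$.
\end{proof}

To extract independent events we use a form of the sunflower lemma of Erd\H os
and Rado \cite{ER} with a polynomial bound. Up to minor changes the statement
and its proof are those of Manurangsi \cite[Lemma~9]{Man}.

\begin{lemma}\label{le:sunflower}
Let $r\ge0$ and $s,D,L\ge1$ be integers. Let $C_i$, $i\in I$, be a finite
family of sets of size at most $D$, such that each $r$-element set lies in
$C_i$ for at most $s$ indices $i$. If $\abs I>s(DL)^r$, then there are a set
$K$ with $\abs K<r$ and $L$ indices $i$ for which $K\subseteq C_i$ and the
sets $C_i-K$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Use induction on $r$. For $r=0$ the hypotheses are contradictory. Let $r\ge1$.
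If an element $v$ lies in $C_i$ for more than $s(DL)^{r-1}$ indices, apply the
induction hypothesis to the corresponding sets $C_i-\{v\}$, and add $v$ to
$K$. Otherwise choose pairwise disjoint sets greedily. Each choice excludes at
most $Ds(DL)^{r-1}$ indices, including its own, so $L$ choices can be made,
and we take $K=\emptyset$.
\end{proof}

\begin{lemma}\label{le:components}
Let $X$, $B_n$ and $F$ satisfy the hypotheses of Lemma~\ref{le:amplify}. For
every $p$, the number of components of $B_n[p]$ isomorphic to $F$ tends to
infinity in probability.
\end{lemma}

\begin{proof}
Let $k=\abs F$, take $r$ and $s$ from Lemma~\ref{le:shield}, and fix $m\ge1$
and $\eps>0$. Choose $h\ge1$ with $(1-q^r)^h<\eps$. By Chebyshev's inequality
there is an $M>0$ such that any sum of independent indicator variables with
mean at least $M$ is smaller than $m$ with probability at most $\eps/h$. Put
$L_D=\lceil Mp^{-k}q^{-D}\rceil$. Since $L_D$ grows only exponentially, there
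is an integer $c\ge\max(2,hr)$ such that
\begin{equation}\label{eq:c}
c^D\ge3(D+1)^k\,s\,(DL_D)^r\qquad\text{for all }D\ge1.
\end{equation}
Let $n$ be large enough for Lemma~\ref{le:amplify} with this $c$.

Consider any $S\subseteq X$ with $\abs S\le c$. By Lemma~\ref{le:amplify},
Lemma~\ref{le:select}(\ref{it:select1}) and \eqref{eq:c}, for some $D\ge1$
there are more than $s(DL_D)^r$ unrelated copies $F_i$ of $F$ in $B_n$, with
cuts $C_i\subseteq\partial F_i-S$ of size at most $D$, such that none of the
cuts meets any of the copies. By Lemma~\ref{le:shield}(\ref{it:shield1}) the
cuts satisfy the hypothesis of Lemma~\ref{le:sunflower}. We obtain a set
$K\subseteq B_n-S$ with $\abs K<r$, and $L_D$ indices for which the sets
$F_i\cup(C_i-K)$ are pairwise disjoint.

Call one of these indices \emph{successful} if $F_i$ is retained and $C_i-K$
is deleted. These are $L_D$ independent events, each of probability at least
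$p^kq^D$. So with probability at least $1-\eps/h$ there are $m$ successful
indices. If in addition $K$ is deleted, then $B_n[p]$ has at least $m$
components isomorphic to $F$.

Carry out this construction $h$ times, obtaining sets $K_1,\ldots,K_h$, where
at step $j$ we take $S=K_1\cup\cdots\cup K_{j-1}$. This is permitted because
$c\ge hr$. The $K_j$ are pairwise disjoint, so the probability that none of
them is wholly deleted is at most $(1-q^r)^h<\eps$. The probability that some
step has fewer than $m$ successful indices is at most $\eps$. Thus with
probability at least $1-2\eps$ there are $m$ components isomorphic to $F$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Let $X$ be thin.
Lemma~\ref{le:components}, with $\theta=1/2$, shows that (\ref{it:ab}) implies
(\ref{it:comp}). Conversely, assume (\ref{it:comp}) and fix $x$. The expected
number of components of each connected isomorphism type in $\C(X)$ tends to
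infinity. By Lemma~\ref{le:upper} the hypothesis of Lemma~\ref{le:amplify}
holds with $\theta=(1-p^\ell)^{1/\ell}$. Taking $S=\emptyset$ there, we find
for every finite connected $F\subseteq X$, every $c\ge2$ and all large $n$ an
integer $D\ge1$ with
\[
W_{1/2}(F,B_n(x))\ge(c/2)^D\ge c/2.
\]
This is (\ref{it:ab}), and Theorem~\ref{th:main} is proved.

\section{Critical Probabilities}\label{se:critical}

One would like to remove thinness from Theorem~\ref{th:main} altogether. This
cannot be done. In general, condition (\ref{it:comp}) can encode the
probabilities of an arbitrary sequence of nontrivial monotone events on finite
sets.

\begin{theorem}\label{th:universal}
For each $j\ge1$ let $\E_j$ be a finite nonempty family of finite nonempty
sets. Let $\pi_j(p)$ be the probability that some member of $\E_j$ is wholly
deleted when points are deleted independently with probability $1-p$. There is
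an infinite connected locally finite bipartite graph $X$, with one unary
predicate, which has the abundant substructure property and which obeys the
first-order law at $p$ if and only if $\sum_j\pi_j(p)=\infty$.
\end{theorem}

\begin{proof}
Call the vertices satisfying the predicate red, and let $V_j$ be the union of
$\E_j$. We construct finite connected structures
$X_0\subseteq X_1\subseteq\cdots$ with vertices $z_j\in X_j$, and let $X$ be
their union. The structure $X_0$ is a single red vertex $z_0$. At stage $j$,
add a path of length two from $z_{j-1}$ to a new vertex $z_j$, and add the
points of $V_j$ as new vertices adjacent to $z_j$. None of these new vertices
is red. Then for each $E\in\E_j$ add
\[
M_j=j^{\abs{X_{j-1}}+\abs{V_j}}
\]
new copies of $X_{j-1}$, and join every red vertex of these copies to every
vertex of $E$.

By induction $X_j$ is bipartite, with $z_j$ and all red vertices on the same
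side. The only vertex of $X_j$ to gain a neighbor later is $z_j$, and it gains
just one, so $X$ is locally finite. If $F\subseteq X_{j-1}$, then stage $j$
supplies $M_j$ copies of $F$ with boundaries of size at most
$\abs{X_{j-1}}+\abs{V_j}$. For $j\ge2$ they contribute at least $j/2$ to
$W_{1/2}(F,B)$ whenever $B\supseteq X_j$. Thus $X$ has the abundant
substructure property.

Suppose that $\sum\pi_j(p)<\infty$. Each $\pi_j(p)$ is less than $1$, so with
probability $\prod(1-\pi_j(p))>0$ no member of any $\E_j$ is wholly deleted in
$X[p]$. A red vertex $v\ne z_0$ is joined to all of some $E\in\E_j$, and $z_j$
separates $v$ from $z_0$. Hence every ball $B_n(z_0)$ containing $v$ contains
$E$. On the event just described, $B_n(z_0)\cap X[p]$ therefore has at most
one isolated red vertex. So condition (\ref{it:comp}) of
Theorem~\ref{th:main} fails.

Suppose that $\sum\pi_j(p)=\infty$. Let $F\subseteq X$ be finite and
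connected, put $\rho=\min(p,q)$, and consider those $j\ge1/\rho$ for which
$F\subseteq X_{j-1}$. Let $A_j$ be the event that some $E\in\E_j$ is wholly
deleted and that, in one of the copies of $X_{j-1}$ attached to $E$, the
retained vertices are exactly those corresponding to $F$. Since
$M_j\rho^{\abs{X_{j-1}}}\ge1$, the probability of $A_j$ is at least
$\pi_j(p)/2$. The $A_j$ depend on disjoint sets of vertices, so by the
Borel--Cantelli lemma infinitely many of them occur with probability $1$. Then
$X[p]$ has infinitely many components isomorphic to $F$. For any $x$, each of
them is a component of $B_n(x)\cap X[p]$ for all large $n$. So condition
(\ref{it:comp}) holds.
\end{proof}

\begin{corollary}\label{co:critical}
For every infinite connected locally finite $X$, the set of $p$ at which $X$
obeys the first-order law is an initial segment of $(0,1)$. Every initial
segment, including the empty one, arises from a structure with the abundant
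substructure property and a bipartite Gaifman graph.
\end{corollary}

\begin{proof}
For $p'<p$ we may obtain $B[p']$ from $B[p]$ by retaining elements with
probability $p'/p$. The components isomorphic to $F$ survive intact
independently, each with probability $(p'/p)^{\abs F}$. Hence condition
(\ref{it:comp}) passes from $p$ to $p'$.

For the second assertion let $\E_j$ consist of $m_j$ disjoint sets of size
$j$. Then $\pi_j(p)$ is within a factor $2$ of $\min(1,m_jq^j)$. For
$0<p_0<1$, the choices
\[
m_j=1,\qquad\lceil j^{-2}(1-p_0)^{-j}\rceil,\qquad
\lceil(1-p_0)^{-j}\rceil,\qquad j^j
\]
give the segments $\emptyset$, $(0,p_0)$, $(0,p_0]$ and $(0,1)$ respectively.
\end{proof}

A class of finite graphs which is closed under subgraphs either omits some
$K_{t,t}$ or contains all finite bipartite graphs. Consider the structures,
in arbitrary vocabularies, whose Gaifman graphs have all their finite
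subgraphs in the class. In the first case the criterion (\ref{it:ab}) is valid
for all of them, by Theorem~\ref{th:main}. In the second case it is not, by
Corollary~\ref{co:critical}. So Theorem~\ref{th:main} covers every class of
this kind for which the criterion is true.

\section{Stronger Logics}\label{se:logics}

We return to structures of bounded degree and ask how far the logic in
Corollary~\ref{co:bounded} can be enlarged. \emph{Counting monadic logic}
allows the additional atomic formulas $\abs U\equiv i\pmod j$. It has no
zero-one law, since it expresses that the number of elements is even.
Nevertheless limits exist.

\begin{theorem}\label{th:counting}
Let $X$ be infinite, connected and of bounded degree, with the duplicate
substructure property. For each sentence $\phi$ of counting monadic logic, the
probability that $\phi$ holds in $B_n(x)[p]$ tends to a rational number which
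is independent of $x$ and $p$.
\end{theorem}

\begin{proof}
We use the composition theorem for this logic \cite{Cou,Mak}: there is an
equivalence relation on finite structures which has finitely many classes,
identifies isomorphic structures, is compatible with disjoint union, and
preserves the truth of $\phi$. By Lemma~\ref{le:duplicate} the classes of
members of $\C(X)$, including the empty structure, form a finite commutative
monoid $(M,+)$. Let $z$ be the sum of all its elements, and put $K=z+M$. Then
$K$ is an ideal contained in every nonempty ideal. For $u\in M$ the set $u+K$
is an ideal contained in $K$, so $u+K=K$.

Choose $H\in\C(X)$ having a substructure in each class of $M$. By
Lemma~\ref{le:duplicate} there are copies $H_1,H_2,\ldots$ of $H$ for which
the sets $B_1(H_i)$ are pairwise disjoint. Call $i$ \emph{free} if
$B_1(H_i)\subseteq B_n(x)$ and $\partial H_i$ is deleted. The boundaries have
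bounded size, so the number $N$ of free indices tends to infinity in
probability. Condition on the set of free indices and on the states of all
elements outside the free $H_i$. The class of $B_n(x)[p]$ is then
$y+\xi_1+\cdots+\xi_N$, where $y\in M$ is fixed and the $\xi_i$ are
independent, each distributed as the class of $H[p]$.

This distribution gives positive probability to every element of $M$. The
partial sums form a Markov chain which enters $K$, and stays there, as soon as
some $\xi_i$ equals $z$. Since $u+K=K$ for all $u$, the transition matrix on
$K$ is doubly stochastic and has positive entries. From each of the finitely
many starting points, the chain therefore converges to the uniform
distribution on $K$. The limiting probability of $\phi$ is the proportion of
classes in $K$ on which $\phi$ is true.
\end{proof}

For least fixed-point logic even convergence fails, whatever $X$ may be. We
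borrow from Shelah and Spencer \cite{SS} the device of testing an iterated
logarithm modulo a constant. Below, logarithms have base $2$, and $\log^*m$ is
the number of times the logarithm must be applied to bring $m$ down to at most
$1$.

\begin{theorem}\label{th:lfp}
There is a sentence of least fixed-point logic whose probability in
$B_n(x)[p]$ has lower limit $0$ and upper limit $1$, for every infinite
connected $X$ of bounded degree, every $x\in X$ and every $p$.
\end{theorem}

\begin{proof}
For a nonempty finite structure $Y$, let $\delta(Y)$ be the largest finite
distance in $[Y]$. We use two standard facts, for which see \cite{EF}. By
stage comparison, the preorder which compares pairs of elements by their
distance is definable in least fixed-point logic. By the Immerman--Vardi
theorem, this logic defines every polynomial-time property of finite ordered
structures. The pairs at finite distance, modulo equality of distance, form a
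linear order of size $\delta(Y)+1$. Hence some sentence $\phi$ says that
$\log^*\delta(Y)$ is congruent to $0$, $1$, $2$, $3$ or $4$ modulo $10$.

Let $\Delta$ bound the degrees of $X$, and let $Y=B_n(x)[p]$. For large $n$ we
have $\delta(Y)\le(\Delta+1)^n\le2^{2^n}$. Put $j=\lceil\log\log n\rceil$. A
geodesic of length $n$ from $x$ contains $\lfloor n/(j+3)\rfloor$ segments $P$
of length $j$ for which the sets $B_1(P)$ are pairwise disjoint and lie in
$B_n(x)$. Each $B_1(P)$ is wholly retained with probability at least
$p^{(j+1)(\Delta+1)}\ge(\log n)^{-O(1)}$. So with probability tending to $1$
one of them is, and then the ends of that segment are at distance $j$ in
$[Y]$. Consequently $\abs{\log^*\delta(Y)-\log^*n}\le2$ with probability
tending to $1$. The probability of $\phi$ thus tends to $1$ along the $n$ with
$\log^*n\equiv2\pmod{10}$, and to $0$ along those with
$\log^*n\equiv7\pmod{10}$.
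\end{proof}

\begin{thebibliography}{99}

\bibitem{C} K. J. Compton, \emph{A logical approach to asymptotic
combinatorics II: monadic second-order properties}, J. Combin. Theory Ser. A
\textbf{50} (1989), 110--131.

\bibitem{CDY} D. Coupier, A. Desolneux and B. Ycart, \emph{A zero-one law for
first-order logic on random images}, arXiv:math/0603333.

\bibitem{Cou} B. Courcelle, \emph{The monadic second-order logic of graphs I:
recognizable sets of finite graphs}, Inform. and Comput. \textbf{85} (1990),
12--75.

\bibitem{EF} H.-D. Ebbinghaus and J. Flum, \emph{Finite Model Theory}, second
edition, Springer, 1999.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems
of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{F} R. Fagin, \emph{Probabilities on finite models}, J. Symbolic Logic
\textbf{41} (1976), 50--58.

\bibitem{GGM} R. H. Gilman, Y. Gurevich and A. Miasnikov, \emph{A geometric
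zero-one law}, J. Symbolic Logic \textbf{74} (2009), 929--938;
arXiv:0706.0271.

\bibitem{GKLT} Y. V. Glebskii, D. I. Kogan, M. I. Liogon'kii and V. A.
Talanov, \emph{Range and degree of realizability of formulas in the restricted
predicate calculus}, Cybernetics \textbf{5} (1969), 142--154.

\bibitem{HMNT} P. Heinig, T. M\"uller, M. Noy and A. Taraz, \emph{Logical
limit laws for minor-closed classes of graphs}, J. Combin. Theory Ser. B
\textbf{130} (2018), 158--206.

\bibitem{KS} M. Kaufmann and S. Shelah, \emph{On random models of finite power
and monadic logic}, Discrete Math. \textbf{54} (1985), 285--293.

\bibitem{Mak} J. A. Makowsky, \emph{Algorithmic uses of the Feferman--Vaught
theorem}, Ann. Pure Appl. Logic \textbf{126} (2004), 159--213.

\bibitem{Man} P. Manurangsi, \emph{Improved FPT approximation scheme and
approximate kernel for biclique-free Max $k$-Weight SAT: greedy strikes back},
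arXiv:2403.06335.

\bibitem{MS} M. Mirabi and S. Shelah, \emph{Limit laws for component-pruned
sparse random graphs and percolated tori}, arXiv:2607.11033.

\bibitem{SS} S. Shelah and J. Spencer, \emph{Zero-one laws for sparse random
graphs}, J. Amer. Math. Soc. \textbf{1} (1988), 97--115.

\end{thebibliography}

\end{document}
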